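\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\Cb}{\overline{\mathcal C}}
\newcommand{\WW}{\mathcal W}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\ee}{\mathrm e}
\newcommand{\Nm}{\mathrm N}
\newcommand{\G}{\mathrm G^{ur}}
\newcommand{\FM}{\mathrm{FM}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
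\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ob}{ob}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{conjecture}{Conjecture}
\newtheorem{Corollary}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title[Unramified representations of almost all cyclic extensions]{Unramified $p$-adic representations of almost all cyclic extensions of degree $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and let $k$ be a number field with $\mu_{2p}\not\subset k$. We consider the unramified Fontaine--Mazur conjecture for representations in $\Gl_m(\Z_p)$ which are trivial modulo $p$ (modulo $4$ if $p=2$). If it holds for $k$ in all dimensions, as it does for $k=\Q$, we prove it in any given dimension for $100\%$ of the cyclic extensions $K/k$ of degree $p$. The image need not be uniform, and no equivariance under $\Gal(K/k)$ is assumed. For $p=2$ we also show that if the $2$-class tower group of $k$ has no non-trivial uniform quotient, then the same is true for $100\%$ of its quadratic extensions. Finally, for every quadratic field, we bound the dimension of a uniform quotient by the $8$-rank of the class group.
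\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $K$ be a number field and $p$ a prime. Fontaine and Mazur \cite[Conjecture 5b]{FM} predict that an everywhere unramified $p$-adic Galois representation of $K$ has finite image. Let $\G_K(p)$ be the Galois group of the maximal unramified pro-$p$ extension $K^{ur}(p)$ of $K$. Put $\bp=p$ for $p$ odd and $\bp=4$ for $p=2$, and let $\Gl_m^1(\Z_p)$ be the kernel of reduction modulo $\bp$, a torsion-free pro-$p$ group. When $K$ runs over all number fields, the prediction is equivalent to each of the following.

\begin{conjecture}\label{c1}
The group $\G_K(p)$ has no non-trivial uniform quotient.
\end{conjecture}

\begin{conjecture}\label{c2}
For every $m$, the field $K$ has the property
\[
(\FM_m)\qquad \text{every continuous homomorphism } \G_K(p)\to\Gl^1_m(\Z_p)\text{ is trivial.}
\]
\end{conjecture}

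For a given $K$, Conjecture \ref{c2} implies Conjecture \ref{c1}. Indeed, a uniform quotient of dimension $d>0$ is non-abelian, so its adjoint representation violates $(\FM_d)$. Known cases come from two sources.

$-$ Modularity theorems apply to certain two-dimensional representations. See Luo \cite{Luo} for recent results and references.

$-$ Group theory gives results in all dimensions. Boston \cite{Bo} and Wingberg \cite{Wi} use an automorphism of order prime to $p$ acting on the quotient. In the tamely ramified setting, Labute \cite{La} and Feuerpfeil \cite{Fe} use Koch's presentations. For $p=2$ and $K$ totally imaginary, Maire \cite{M1} proved that a uniform quotient has dimension at most $d_2\Cl_K-\frac12\mathrm{rk}(\mathrm M_K)$, where $\mathrm M_K$ is a matrix of \'etale cup products. In \cite{M2} he used the $4$-rank of $\Cl_K$, which also bounds the dimension, to obtain Conjecture \ref{c1} for more than $99\%$ of imaginary quadratic fields.

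\medskip

By the work of Smith \cite{Sm}, each $2^j$-rank exceeds any given bound for a positive proportion of quadratic fields. So a criterion of this kind cannot reach density one. We use instead the distribution of the relations of $\G_K(p)$ at arbitrary depth. Extensions of $k$ are ordered by discriminant.

\begin{Theorem}\label{A}
Let $p$ be a prime and let $k$ be a number field with $\mu_{2p}\not\subset k$.
\begin{enumerate}
\item[$(i)$] Suppose that Conjecture \ref{c2} holds for $k$. Then for every $m$, the property $(\FM_m)$ holds for $100\%$ of the cyclic extensions $K/k$ of degree $p$.
\item[$(ii)$] Suppose that $p=2$ and that Conjecture \ref{c1} holds for $k$. Then it holds for $100\%$ of the quadratic extensions $K/k$.
\end{enumerate}
\end{Theorem}

The assumption in $(i)$ is satisfied when $\Cl_k$ has no element of order $\bp$. The assumption in $(ii)$ is satisfied when $\Cl_k$ has $4$-rank at most $2$, since a non-trivial uniform group with finite abelianization has dimension at least $3$. Hence:

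\begin{Corollary}
Let $p$ be a prime and $m\geq1$. For $100\%$ of the cyclic fields $K$ of degree $p$, every unramified representation $\Gal(\overline K/K)\to\Gl_m(\Z_p)$ which is trivial modulo $\bp$ is trivial.
\end{Corollary}

\begin{Corollary}
Suppose that $\sqrt{-1}\notin k$ and that $\Cl_k$ has $4$-rank at most $2$. Then Conjecture \ref{c1} holds, for $p=2$, for $100\%$ of the totally imaginary quadratic extensions of $k$.
\end{Corollary}

The bound for individual fields can also be lowered.

\begin{Theorem}\label{B}
Let $K$ be any quadratic extension of a number field of odd class number. Then every uniform quotient of $\G_K(2)$ has dimension at most the $8$-rank of $\Cl_K$.
\end{Theorem}

\begin{Remark}
1) It is necessary to assume the conjectures for $k$, because $\G_K(p)$ surjects onto $\G_k(p)$ when $K/k$ is ramified. The condition $\mu_{2p}\not\subset k$ is the one under which Smith determines the distribution of the class groups.

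2) We do not prove the conjectures for every $K$. In $(i)$ the exceptional set depends on $m$, so for odd $p$ we exclude uniform quotients only in bounded dimension.

3) For $k=\Q$ and $p=2$, the analogue of $(i)$ for representations which are trivial modulo $2$ would already imply Conjecture \ref{c1} for \emph{every} imaginary quadratic field (Remark \ref{sharp}).
\end{Remark}

Section 1 contains the analytic number theory and Section 2 the group theory. In Section 3 we count homomorphisms to the finite quotients of an analytic group and deduce the theorems. Cutting the family into boxes, and isolating a Frobenius condition by differencing over cubes of primes, are ideas of Smith \cite{Sm}, first used for odd $p$ by Koymans and Pagano \cite{KP}. The presentations are those of Koch \cite{Ko}, and their coefficients are the arithmetic Milnor invariants of Morishita \cite{Mo}. The principle that a group with many automorphisms occurs rarely is that of Cohen--Lenstra and Boston--Bush--Hajir \cite{BBH}.

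\medskip

{\bf Notations.} We fix $p$ and $k$ with $\mu_{2p}\not\subset k$. Ramification includes the infinite places, and homomorphisms are continuous.
\begin{enumerate}
\item[$-$] $G_F$ is the absolute Galois group of $F$, and $\Cl_F$ is the $p$-part of its class group.
\item[$-$] Characters take values in $\F_p$. A character $\chi$ of $G_k$ is also viewed as a character of the ideles, with components $\chi_v$. We put $\ee(a)=\exp(2\pi ia/p)$.
\item[$-$] $U_v$ is the unit group of $k_v$, with $U_v=k_v^\times$ for $v\mid\infty$. The field $k$ has $r_1$ real and $r_2$ complex places.
\item[$-$] $k_1=k(\mu_p)$. We fix $\mu_p\simeq\F_p$, and $\kappa_\alpha$ is the Kummer character of $G_{k_1}$ attached to $\alpha\in k^\times$. We put $\epsilon=\kappa_{-1}$, which is non-zero exactly when $p=2$.
\item[$-$] $[a,b]=aba^{-1}b^{-1}$, and $\Phi$ denotes the Frattini subgroup.
\end{enumerate}

\section{Cyclic extensions of degree $p$: what we need}

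\subsection{Marked primes}
Fix a finite set $\Sigma$ of places of $k$, containing those above $p\infty$, such that the primes above $\Sigma$ generate the class groups of $k$ and $k_1$. Let $\Sigma_f$ be its finite part, $E$ the group of $\Sigma$-units, and $\mathbb I=\prod_{v\in\Sigma}k_v^\times\times\prod_{v\notin\Sigma}U_v$. The characters of $G_k$ are then those of $\mathbb I/E$. Let $k_0/k_1$ be cut out by the $\kappa_\alpha$, $\alpha\in E$, and by the characters of $G_k$ unramified outside $\Sigma$. Put $\Delta=\Gal(k_0/k_1)$.

A \emph{marked prime} $\bq$ is a prime $q\notin\Sigma$ with a non-zero character $\chi_\bq$ of $U_q$. Fix representatives of $\F_p^\times$ modulo the image of $\Gal(k_1/k)$. There is a unique pair, consisting of a representative $a$ and a prime $\mathfrak q\mid q$ of $k_1$, such that $\chi_\bq(\alpha)=a\kappa_\alpha(\Frob_{\mathfrak q})$ for all $\alpha$ prime to $q$. The \emph{signature} of $\bq$ is $(a,\delta)$, where $\delta\in\Delta$ is the Frobenius of $\mathfrak q$.

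For each $\bq$ choose a generator $\beta_\bq$ of $q$ in the ring of $\Sigma$-integers, and a character $\psi_\bq$ of $G_k$ which is unramified outside $\Sigma\cup\{q\}$ and equal to $\chi_\bq$ on $U_q$. We require that the class of $\beta_\bq$ in $\prod_{v\in\Sigma}k_v^\times/k_v^{\times p}$, and the restriction of $\psi_\bq$ to this group, depend only on the signature. This is possible because $E/E^p$ injects into this group, and the signature determines both $\chi_\bq|_E$ and the class of $\beta_\bq$ modulo $E$. By Artin reciprocity, for $q\neq q'$,
\begin{equation}\label{rec}
\psi_{\bq'}(\Frob_q)+\chi_{\bq'}(\beta_\bq)\quad\text{depends only on the two signatures.}
\end{equation}
For $p=2$, the character $\psi_\bq-\kappa_{\beta_\bq}$ factors through $\Delta$ and depends only on the signature.

A character $\chi$ marks each prime $q\notin\Sigma$ at which it ramifies. At $\mathfrak q$, take an inertia element $\tau$ with $\chi(\tau)=1$ and a Frobenius element $\varphi$ with $\chi(\varphi)=0$. Then
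\begin{equation}\label{loc}
\kappa_\alpha(\tau)=\pm a^{-1}\val_q(\alpha),\qquad a\,\kappa_\alpha(\varphi)=\chi_q(\alpha)+\epsilon(\varphi)\val_q(\alpha),
\end{equation}
with a fixed sign. It suffices to check this on units, and on a uniformizer whose $p$th root generates the extension defined by $\chi_q$.

\subsection{Boxes}
We count non-zero characters $\chi$ in place of the fields $K$ which they define. Let $\mathcal X(X)$ be the set of those whose conductor has norm at most $X$, and put $\omega=(p-1)/[k_1:k]\geq1$. By Wright \cite{Wr}, $|\mathcal X(X)|\asymp X(\log X)^{\omega-1}$. Put $L=\exp\sqrt{\log\log X}$. The letter $\eta$ denotes various positive constants.

Let $\log Q$ be $L^2$ or $(\log X)^{1/4}$. By the Landau--Page theorem, at most one quadratic field of absolute discriminant at most $Q$ has a real zero above $1-\eta/\log Q$. If it exists, call the largest prime factor of its discriminant \emph{exceptional}. The exceptional primes, at most two in number, tend to infinity with $X$. By Stark \cite[Lemma 8]{St}, a real zero of $\zeta_F$ above $1-1/(4[F:\Q]!\log|D_F|)$ comes from a quadratic subfield. The theorem of Lagarias and Odlyzko \cite{LO} therefore gives:
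\begin{quote}
(Ch) Let $F/k_1$ be Galois of bounded degree, with $|D_F|\leq Q$ and $D_F$ prime to the exceptional primes. For $\log x\geq(\log Q)^3$, the Chebotarev theorem for primes of norm at most $x$ holds with error $O(x\exp(-\eta\sqrt{\log x}))$.
\end{quote}
The same error term holds for the fixed field $k_0$ and all $x$.

Call $q\notin\Sigma$ \emph{small} if $\log\Nm q\leq L$, and \emph{large} otherwise. Cut $(e^L,\infty)$ into intervals whose endpoints have ratio $1+1/\log X$. A large prime whose interval begins at $x$ is
\begin{enumerate}
\item[$-$] \emph{huge} if $\log x>L^6$;
\item[$-$] \emph{low} if $(\log X)^{0.1}<\log x\leq(\log X)^{0.2}$;
\item[$-$] \emph{high} if $(\log X)^{0.8}<\log x\leq(\log X)^{0.9}$.
\end{enumerate}
Low and high primes are huge. Let $\bq_1,\dots,\bq_n$ be the marked primes of $\chi$. All but $o(|\mathcal X(X)|)$ of the characters satisfy:
\begin{enumerate}
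\item[(B1)] $n\asymp\log\log X$, and at most $n^{2/3}$ of the $q_i$ are not huge;
\item[(B2)] each signature occurs $\gg n$ times among the low $\bq_i$, and also among the high $\bq_i$;
\item[(B3)] no $q_i$ divides an exceptional prime, and the large $q_i$ lie in distinct intervals.
\end{enumerate}
Indeed, for weights $0\leq z_\bq\leq2$, the standard bound for multiplicative functions \cite[Theorem 01]{HT} gives
\[
\sum_{\chi\in\mathcal X(X)}\prod_iz_{\bq_i}\ll\frac X{\log X}\exp\Big(\sum_{\Nm q\leq X}\frac{z_\bq}{\Nm q}\Big).
\]
Taking $z_\bq=2$ or $1/2$ on the relevant set, and $1$ elsewhere, yields (B1) and (B2). The same bound shows that a given prime, or pair of primes, ramifies for a proportion $O(1/\Nm q)$, respectively $O(1/\Nm q\Nm q')$, of the characters. Since $\sum1/\Nm q'\ll1/\log X$ on each interval, (B3) follows.

The \emph{box} of such a $\chi$ is obtained as follows. Keep the components at $\Sigma$ and the small marked primes. Let each large $\bq_i$ run over the set $X_i$ of marked primes with the same interval and signature, not dividing an exceptional prime. Every choice defines a character, because the signatures determine the restrictions to $E$. The boxes are disjoint and contained in $\mathcal X(2X)$.

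It is therefore enough to work in one box, with the uniform probability. All estimates are uniform in the box. An event holds \emph{almost always} if its probability tends to $1$ as $X\to\infty$. A quantity is \emph{tight} if, for each $\varepsilon>0$, it exceeds a suitable constant with probability at most $\varepsilon+o(1)$. Note that $\chi-\sum\psi_{\bq_i}$ is constant on a box.

\subsection{Linking numbers}
Put $\ell_{ij}=\psi_{\bq_j}(\Frob_{q_i})$ for $i\neq j$. For $p=2$, the sum $\ell_{ij}+\ell_{ji}$ is constant on the box by \eqref{rec}. We call \emph{symbols} the $\ell_{ij}$ with $i\neq j$ if $p$ is odd, and those with $i<j$ if $p=2$.

\begin{prop}\label{symbols}
Up to an error $o(1)$ in total variation, the symbols having a huge index are uniformly distributed, and are independent of each other and of the remaining symbols.
\end{prop}

\begin{proof}
There are at most $p^{n^2}$ linear forms $\lambda$ in the symbols. So it suffices to prove $\E\,\ee(\lambda)\ll e^{-\eta L}$ when $\lambda$ involves a huge index. By \eqref{rec}, a non-zero form in the symbols joining $i$ and $j$ equals $\xi_{\bq_i}(\Frob_{\mathfrak q_j})$ up to a constant, where $\xi_{\bq_i}$ is a combination of $\psi_{\bq_i}$ and $\kappa_{\beta_{\bq_i}}$. This character of $G_{k_1}$ is ramified above $q_i$. For odd $p$, this is because its two terms lie in different eigenspaces of $\Gal(k_1/k)$.

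If $\lambda$ involves no pair of large indices, vary only a huge $\bq_j$ which occurs in it. The phase is then given by a character ramified at some small prime, of conductor $\exp(O(nL))$, and (Ch) applies.

Otherwise vary two large primes $\bq_i,\bq_j$ joined in $\lambda$, of norms about $Q_i\leq Q_j$. We must bound
\[
S=\sum_{\bq\in X_i}\Big|\sum_{\bq'\in X_j}c_{\bq'}\,\ee(\xi_\bq(\mathfrak q'))\Big|,\qquad|c_{\bq'}|\leq1.
\]
Apply H\"older's inequality with an integer exponent $s$. The $s$th power of the inner sum is a sum over ideals $\mathfrak a$ of $k_1$ of norm at most $Z=(2Q_j)^s$, with coefficients at most $s!$. Apply Cauchy--Schwarz in $\mathfrak a$. For distinct underlying primes, $\xi_{\bq}-\xi_{\tilde\bq}$ is non-zero, and its character sum up to $Z$ is $\ll Q_i^{O(1)}Z^{1-\eta}$ by the convexity bound. Thus
\[
S^s\ll|X_i|^sZ\big(|X_i|^{-1}+Q_i^{O(1)}Z^{-\eta}\big)^{1/2}.
\]
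Take $s$ large and fixed, and use $|X_j|\gg Q_j(\log X)^{-2}$ and the same bound for $X_i$.
\end{proof}

A \emph{system of length $r$} for $\chi$ is a tuple $f$ of $r$ characters of $G_{k_1}$, unramified outside $\Sigma\cup\{q_1,\dots,q_n\}$ and linearly independent modulo $\F_p\chi+\Hom(\Delta,\F_p)$. Each of them must be the restriction of a character of $G_k$ or be of the form $\kappa_\alpha$. Its \emph{local datum} at $i$ is $(f(\tau_i),f(\varphi_i))$, with $\tau_i,\varphi_i$ as in \eqref{loc}.

\begin{prop}\label{systems}
For each signature $\fs$ fix $\Omega_\fs\subset\F_p^r\times\F_p^r$ with $|\Omega_\fs|\leq p^r$. Consider the systems whose local datum at each index of signature $\fs$ lies in $\Omega_\fs$.
\begin{enumerate}
\item[$(i)$] Their number is tight.
\item[$(ii)$] Almost always, the following holds for each such system: $|\Omega_\fs|=p^r$ for all $\fs$, and every element of $\Omega_\fs$ occurs at $\sqrt n$ or more low indices, and at $\sqrt n$ or more high indices, of signature $\fs$.
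\end{enumerate}
\end{prop}

\begin{proof}
Write $f=(f',f'')$ according to the two kinds of characters, using only the first kind if $p=2$. Modulo characters of $\Delta$, we have $f'=\sum x_j\psi_{\bq_j}$ and $f''=\sum u_j\kappa_{\beta_{\bq_j}}$ for some vectors $x_j,u_j$. There are $O(1)$ choices for the kinds and for the characters of $\Delta$. Fix them, and fix one of the at most $p^{rn}$ permitted sequences of local data. This determines the $x_j$ and $u_j$. By $\chi(\varphi_i)=0$, \eqref{rec}, \eqref{loc} and reciprocity for $\chi$, we have, up to constants,
\[
f'(\varphi_i)=\sum_{j\neq i}(x_j-x_i)\ell_{ij},\qquad a_if''(\varphi_i)=\sum_{j\neq i}(u_i\ell_{ij}-u_j\ell_{ji}).
\]
So all the events in question depend only on the symbols, and we may use the distribution of Proposition \ref{symbols}.

The independence of $f$ means that the $x_j$ span affinely and the $u_j$ span linearly. This is already true on a set $B$ of at most $r+1$ indices. Vary only the symbols joining $B$ to the huge indices $i\notin B$. The corresponding $f(\varphi_i)$ are independent and uniform, so our sequence occurs with probability at most $p^{-rn+o(n)}$. If $B$ consists of huge indices, we can use all $i\notin B$, and the probability is $O(p^{-rn})$.

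By (B2), at most $p^{rn}e^{-\eta n}$ sequences violate $(ii)$, so almost always none of them occurs. For the other sequences, $B$ can be taken among the huge indices. Their expected number of occurrences is therefore $O(1)$.
\end{proof}

\subsection{Presentations}\label{pres}
Put $\Gamma_\chi=\Gal(K^{ur}(p)/k)$. Its non-trivial inertia groups have order $p$, and are central in their decomposition groups. Let $R$ index the ramified places, that is, $1,\dots,n$ and the ramified places of $\Sigma$. Let $R_f\subset R$ index the finite ones. Fix uniformizers $\varpi_v$ for $v\in\Sigma_f$. Let $\FF$ be the free pro-$p$ group on $\mathsf s_v$ $(v\in\Sigma_f)$ and $\sx_v$ $(v\in R)$, and define
\[
\theta:\mathbb I\to\FF/\Phi(\FF),\qquad\theta(\varpi_v)=\mathsf s_v,\qquad\theta(u)=\chi_v(u)\sx_v\quad(u\in U_v).
\]
By class field theory, $\Gamma_\chi/\Phi(\Gamma_\chi)$ is the cokernel of $\theta|_E$. Hence there is a surjection $\FF\to\Gamma_\chi$ sending $\mathsf s_v$ to a lift of the Artin symbol of $\varpi_v$, and $\sx_v$ to an inertia generator on which $\chi=1$. Its kernel contains elements
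\[
[\sx_v,\sy_v]\quad(v\in R_f),\qquad\sz_\alpha\quad(\alpha\text{ in a basis of }E/E^p),
\]
where $\sy_v$ lifts a Frobenius element and $\sz_\alpha\equiv\theta(\alpha)$ modulo $\Phi(\FF)$. We do not need these to generate the kernel.

We choose these words for the whole box at once. Let $\Gamma$ be the quotient of the maximal pro-$p$ quotient of $G_k$ obtained by killing the kernel of $\chi$ on inertia, at every place not occurring in one of the sets $X_i$. It depends only on the box. Present it in the same way as a quotient of a free group $\FF'$. The generators are the $\mathsf s_v$, the $\sx_v$ for the ramified places which are small or in $\Sigma$, and one inertia generator $\mathsf t_q$ for each prime $q$ occurring in some $X_i$. Choose the Frobenius words and the $\sz_\alpha$ in $\FF'$. For a given $\chi$, specialize them by $\mathsf t_{q_i}\mapsto\sx_i^{\chi(\mathsf t_{q_i})}$, with exponent in $\{1,\dots,p-1\}$, and $\mathsf t_q\mapsto1$ for the other $q$.

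For $\sy\in\FF$ and $I\subset R$, let $\sy|_I$ be obtained by setting $\sx_v=1$ for $v\notin I$. By construction:
\begin{equation}\label{local}
\sy_v|_I\text{ depends only on the }\bq_i,\ i\in I\cup\{v\},\quad\text{and}\quad\sz_\alpha|_I\text{ only on the }\bq_i,\ i\in I.
\end{equation}

Finally, we make the choices at random, independently of $\chi$. For each high $q$, conjugate the inertia generator and the Frobenius element by the same Haar-random element of $\Gamma$, independently for distinct $q$. Then choose all the words independently and Haar-randomly among the permitted lifts. From now on, probabilities include these choices.

\section{Analytic pro-$p$ groups: what we need}

\subsection{A filtration}
Let $\OO=\Z_p[\zeta]$, where $\zeta$ is a primitive $p$th root of unity. Put $\pi=\zeta-1$, and let $M$ be a matrix algebra over $\OO$. We consider groups $H$ with a surjection $\deg:H\to\F_p$, of kernel $H^0$. Let $\CC$ be the set of elements of order $p$ and degree $1$.

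\begin{defi}
A closed subgroup $H\subset1+\pi M$ with a degree is \emph{admissible} if, with $H_2=H\cap(1+\pi^2M)$:
\begin{enumerate}
\item[(A1)] $H_2\subset H^0$, with equality if $p=2$;
\item[(A2)] an element of $H^0$ which commutes with an element of $\CC$ lies in $H_2$;
\item[(A3)] the $\Q_p$-Lie algebra $\fu$ of $H$ is irreducible under $H$, and some element of $\CC$ acts non-trivially on it.
\end{enumerate}
\end{defi}

An example is $\OO\rtimes\mu_p$, realized by the matrices $\left(\begin{smallmatrix}\zeta^i&\pi^2a\\0&1\end{smallmatrix}\right)$, of degree $i$.

Fix an admissible $H$ and put $d=\dim\fu$. For $c\in\Z$, let $\Lambda_c\subset\mathrm{End}(\fu)$ be the $\Z_p$-span of the operators
\[
p^a(\Ad g_1-1)\cdots(\Ad g_j-1),\qquad g_i\in H,\quad a\in\Z,\quad j+a(p-1)\geq c.
\]
Let $\fn_c$ be the sum of the $\Lambda_{c-2}\log[g,x]$ for $g\in H$ and $x\in\CC$. Then $\fn_c\subset\pi^cM$, so $\fn_c$ is a lattice in $\fu$ by (A3). Moreover $p\fn_c=\fn_{c+p-1}$.

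We have $\Ad[g,x]\in1+\Lambda_2$, whence $\ad\log[g,x]\in\Lambda_2$. The identity
\[
\ad((\Ad g-1)\xi)=\big((\Ad g-1)\ad\xi-\ad\xi\,(\Ad g-1)\big)\Ad g^{-1}
\]
then gives $\ad\fn_c\subset\Lambda_c$, and so $[\fn_a,\fn_b]\subset\fn_{a+b}$. The degree $j$ part of the Campbell--Hausdorff series is a combination of Lie monomials with coefficients of valuation at least $-(j-1)/(p-1)$ \cite{Lz}. Consequently, for $c\geq2$, the set $N_c=\exp\fn_c$ is a group normalized by $H$, and
\[
N_c/N_{c+1}\simeq V_c:=\fn_c/\fn_{c+1}.
\]
For large $c$ it is an open subgroup of $H$. Let $N_1$ be generated by $\CC$ and $N_2$. For $a,b\geq1$ we have $[H,N_a]\subset N_{a+1}$ and $[N_a,N_b]\subset N_{a+b}$.

Thus $\bigoplus_{c\geq1}N_c/N_{c+1}$ is a graded Lie ring. Each $g\in H$ induces on it a derivation $t(g):h\mapsto[g,h]$ of degree one. It is additive in $g$, and on $V_c$ it is induced by $\Ad g-1$. For $x\in\CC$, write $b(g,x)\in V_2$ for the class of $[g,x]$.

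Identify $V_c$ with $V_{c+p-1}$ through multiplication by $-p$. The $t(g)$ then act on the $d$-dimensional $\F_p$-space $V=\bigoplus_{c\bmod p-1}V_c$. In the algebra they generate, let $\fJ$ be the ideal generated by $t(H_2)$.

\begin{lemm}\label{basic}
Let $x\in\CC$.
\begin{enumerate}
\item[$(i)$] $t(x)^p=t(x)$. Hence $P_x=t(x)^{p-1}$ is a projector onto the image of $t(x)$, and $t(x):P_xV_c\to P_xV_{c+1}$ is bijective.
\item[$(ii)$] If $h\in N_c$, $c\geq2$, and $(hx)^p=1$, then the class $\bar h$ lies in $P_xV_c$.
\item[$(iii)$] The ideal $\fJ$ is nilpotent.
\end{enumerate}
\end{lemm}

\begin{proof}
$(i)$ With $D=\Ad x-1$, the relation $(1+D)^p=1$ gives $D^p\equiv-pD$ modulo $\Lambda_{p+1}$.

$(ii)$ We use the Hall--Petrescu formula \cite[Appendix A]{DDMS}
\begin{equation}\label{HP}
h^px^p=(hx)^p\,c_2^{\binom p2}\cdots c_{p-1}^{\,p}\,c_p,\qquad c_i\in\gamma_i(\langle h,x\rangle),
\end{equation}
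where $\gamma_i$ denotes the lower central series. Here $c_i\in N_{c+i-1}$. Modulo $N_{c+p}$, the factors with $2\leq i<p$ vanish, and so do the commutators of length $p$ involving $h$ twice. What remains can be computed as if the conjugates of $h$ commuted, and $\sum_{i<p}\Ad x^i\equiv p+D^{p-1}$ modulo $\Lambda_p$. So the class of $(hx)^p$ in $V_{c+p-1}=V_c$ is $P_x\bar h-\bar h$.

$(iii)$ A product of $j$ factors $\Ad g-1$, of which $a$ have $g\in H_2$, maps $\fn_c$ into $\fu\cap\pi^{c+j+a}M$. This lies in $\fn_{c+j+1}$ once $a$ is large, independently of $c$ and $j$.
\end{proof}

\subsection{Elements of order $p$}

\begin{lemm}\label{inj}
Let $x,x'\in\CC$ and $g\in H$ be congruent modulo $H_2$. If $b(g,x)=b(g,x')$, then $x\equiv x'$ modulo $N_2$.
\end{lemm}

\begin{proof}
The operators $t(x),t(x'),t(g)$ are congruent modulo $\fJ$. Since $t(g)t(x)-t(x)t(g)=\ad b(g,x)$, the difference $D=t(x)-t(x')$ commutes with $t(g)$. If $D\in\fJ^i$, then
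\[
D=t(x)^p-t(x')^p=\sum_{a<p}t(x)^aD\,t(x')^{p-1-a}\equiv p\,t(g)^{p-1}D=0\pmod{\fJ^{i+1}}.
\]
Hence $D=0$. Put $\xi=b(x,x')$. As $t(g)$ is a derivation, $t(g)\xi=t(x)b(g,x')-t(x')b(g,x)=0$. Since $[x,x']^{-1}x$ has order $p$, Lemma \ref{basic} gives $\xi=P_x\xi=(P_x-t(g)^{p-1})\xi\in\fJ\xi$. So $\xi=0$.

Now $h=x'x^{-1}$ lies in $H_2\cap N_1$, and $[x,h]=[x,x']\in N_3$. In \eqref{HP} we thus have $c_i\in N_{i+1}$, and so $h^p\in N_{p+1}$. This says $p\log h\in p\fn_2$, that is, $h\in N_2$.
\end{proof}

Let $T=H/\Phi(H)(H\cap N_2)$, written additively. Let $T_2$ and $\Cb$ be the images of $H_2$ and $\CC$. We call the elements of $\Cb$ \emph{types}. The maps $\deg$, $t$, $b(\cdot,x)$ and $H\to H/H_2$ factor through $T$. By Lemma \ref{inj} with $g=x$, the type of an element of $\CC$ determines it modulo $N_2$. So $b$ is defined on $T\times\Cb$. For a type $x$, put
\[
C_x=\{y\in T_2:\ b(y,x)=0\}.
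\]

Let $A\subset T\times\Delta$ be a subgroup which maps onto $T$ and onto $\F_p\times\Delta$. Let $A_0$ be the kernel of the second map. We identify $T$ with $T\times0$, and put $\widetilde C_x=A\cap(C_x\times\Delta)$. For $\delta\in\Delta$, let $\Omega_\delta$ be the set of pairs $(x,y)$ with $x\in\Cb\cap A$ and $y\in\widetilde C_x$ above $\delta$.

\begin{lemm}\label{count}
We have $|\Omega_\delta|\leq|A_0|$. Suppose that equality holds for all $\delta$. Then $\Cb\subset A$, and $A=\langle\Cb\rangle+\widetilde C_x$ for every type $x$. If $p=2$, every element of degree $0$ in $A$ is of the form $y+x+x'$ with $y\in\widetilde C_x$ and $x'\in\Cb$.
\end{lemm}

\begin{proof}
Put $A_2=A_0\cap T_2$. The types in $A$ lie in one coset of $A_0$. Cut it into cosets of $A_2$, and let $\mathcal D$ be the set of types in one of them. For $x\in\mathcal D$, the map $x'\mapsto b(x'-x,x)$ is injective on $\mathcal D$ by Lemma \ref{inj}. So $|\mathcal D|\leq|b(A_2,x)|$. The number of $y$ with $(x,y)\in\Omega_\delta$ is $0$ or $|A_2|/|b(A_2,x)|$. Hence $\mathcal D$ contributes at most $|A_2|$ pairs, which gives the inequality.

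In the case of equality, every $\mathcal D$ is non-empty. Moreover, for $x\in\mathcal D$, we have $b(\mathcal D,x)=b(A_2,x)$, and $\widetilde C_x$ maps onto $\Delta$. Take an element of degree $0$ in $A$. Subtracting an element of $\widetilde C_x$ moves it into $A_0$. Subtracting some $x'-x$, with $x'\in\Cb\cap A$, moves it into $A_2$; this step is not needed if $p=2$, by (A1). Subtracting another such difference moves it into $C_x$. This proves the decompositions for $x\in\Cb\cap A$.

The first of these steps also shows that $T_2=A_2+C_x$, and that $A_0+T_2$ is the degree $0$ part of $T$. So any type $x'$ is congruent modulo $T_2$ to some $x$ in some $\mathcal D$. Then $b(x',x)\in b(T_2,x)=b(\mathcal D,x)$, and $x'\in\mathcal D$ by Lemma \ref{inj}.
\end{proof}

\begin{lemm}\label{gen}
Suppose that $T=\langle\Cb\rangle+C_x$ for every type $x$. Then for all large $c$, the space $V_c$ is spanned by the brackets $[x_1,[x_2,\dots,x_c]]$ of $c$ types. In particular $V=\sum_xP_xV$.
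\end{lemm}

\begin{proof}
Let $V'_c\subset V_c$ be the span of these brackets. By assumption, $b(g,x)\in V'_2$ for all $g$ and $x$. As $t(g)$ is a derivation, $t(g)V'_c\subset V'_{c+1}$. By the definition of $\fn_c$, the $V'_c$ together span $V$. Finally $V'_c\subset V'_{c+p-1}$ for $c\geq3$, because $t(x)=t(x)^p$.
\end{proof}

\section{Arithmetic consequences}

\subsection{The strategy}
The group $\Gamma_\chi$ has the degree $\chi$. Surjections between groups with a degree are required to respect it.

\begin{defi}
A pro-$p$ group $H$ with a degree is \emph{negligible} if, for each $\varepsilon>0$, it has an open normal subgroup $N\subset H^0$ such that the $\chi$ for which $\Gamma_\chi$ surjects onto $H/N$ have upper density at most $\varepsilon$.
\end{defi}

\begin{theo}\label{negl}
Let $H$ be an admissible group with semisimple Lie algebra, or let $H=\OO\rtimes\mu_p$. Then $H$ is negligible.
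\end{theo}

We count the solutions modulo $N_c$ of the relations of \S\ref{pres}. Passing from $c$ to $c+1$ is a linear problem. We show that its obstruction is equidistributed, apart from at most $d$ directions when $p=2$. It follows that the mean number of solutions grows more slowly than the number of automorphisms of $H/N_c$. Theorem \ref{A} is then deduced by compactness.

Fix $H$ as in Theorem \ref{negl}. A \emph{tuple} is a homomorphism $\phi:\FF\to H$ with $\phi(\sx_v)\in\CC$ and $\deg\phi(\mathsf s_v)=\chi_v(\varpi_v)$. The set of tuples depends only on the box. Put
\[
\sy_v^\circ=\sy_v\sx_v^{-\chi(\sy_v)},\qquad x_v=\phi(\sx_v),\qquad y_v=\phi(\sy_v^\circ).
\]
We use the same letters for the images in $T$. The reduction $\FF\to T$ of $\phi$ is a \emph{seed} if it is surjective, kills the $\sz_\alpha$, and satisfies $y_v\in C_{x_v}$ for $v\in R_f$. A \emph{solution of level $c\geq2$} is the class modulo $N_c$ of a tuple which reduces to a seed and satisfies
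\[
[x_v,y_v]\in N_{c+1}\quad(v\in R_f),\qquad\phi(\sz_\alpha)\in N_c\quad\text{for all }\alpha.
\]
Let $S_c$ be the number of solutions of level $c$. To a seed we attach the linear map
\[
J_c:\ \bigoplus_{v\in R}P_{x_v}V_c\oplus\bigoplus_{v\in\Sigma_f}V_c\longrightarrow\bigoplus_{v\in R_f}P_{x_v}V_{c+1}\oplus\bigoplus_\alpha V_c,
\]
\[
J_c\,\xi=\Big(\big(t(x_v)\xi(\sy_v^\circ)-t(y_v)\xi(\sx_v)\big)_v,\ \big(\xi(\sz_\alpha)\big)_\alpha\Big).
\]
Here $\xi$ is viewed as a homomorphism $\FF\to V_c$. Note that $t(y_v)$ commutes with $t(x_v)$, since $b(y_v,x_v)=0$.

Let $\phi$ represent a solution of level $c$. By Lemma \ref{basic}$(ii)$, the classes of the $[x_v,y_v]$ and $\phi(\sz_\alpha)$ form an element $\ob(\phi)$ of the target of $J_c$. By the same lemma, any tuple congruent to $\phi$ modulo $N_c$ differs from it, modulo $N_{c+1}$, by an element $\xi$ of the source. It is a solution of level $c+1$ exactly when
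\begin{equation}\label{lift}
J_c\,\xi=-\ob(\phi).
\end{equation}

\subsection{The cokernel of $J_c$}
For a linear form $w=((w_v),(w_\alpha))$ on the target of $J_c$, put $u_v=w_v\,t(x_v)\in V_c^*$. Operators act on linear forms on the right. Call $w$ \emph{testable} if there are distinct low indices $i_1,\dots,i_c$ and a high index $j$ such that
\begin{equation}\label{test}
u_{i_1}=\dots=u_{i_c}=0,\qquad u_j\big([x_{i_1},[x_{i_2},\dots,x_{i_c}]]\big)\neq0.
\end{equation}
Let $\WW$ be the annihilator of the image of $J_c$.

\begin{prop}\label{coker}
The number of seeds is tight, and so is the maximum of $|\ker J_c|$ over all seeds and all $c$. There is a constant $c_0$ such that, for each $c\geq c_0$, the following holds almost always. For every seed there is a subspace $\WW'\subset\WW$ whose non-zero elements are testable, with $\WW'=\WW$ if $p$ is odd and $\dim\WW/\WW'\leq d$ if $p=2$.
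\end{prop}

\begin{proof}
\emph{Step 1: the seeds.} A seed is a surjection $\Gamma_\chi\to T$. Let $A$ be the image of the resulting map $f:G_{k_1}\to T\times\Delta$. It is a subgroup as in Lemma \ref{count}, because $\chi$ ramifies outside $\Sigma$. At an index of signature $(a,\delta)$, the pair $(f(\tau_i),f(\varphi_i))$ lies in $\Omega_\delta$.

Choose linear forms on $T$ which restrict to a basis of $A_0^*$. They turn $f$ into a system of length $\dim A_0$, and this system together with $A$ determines the seed. There are finitely many possible $A$. By Lemma \ref{count} and Proposition \ref{systems}, the number of seeds is tight, and almost always every seed is in the equality case of Lemma \ref{count}. We may therefore assume that Lemma \ref{gen} applies, and we take $c_0\geq3$ from it.

\smallskip
\emph{Step 2: a Kummer class.} For $v\in R_f$ we have $\sy_v^\circ\equiv\theta(\varpi'_v/\alpha_v)$, where $\varpi_v'$ is a uniformizer with $\chi_v(\varpi'_v)=0$, and $\alpha_v\in k^\times$ satisfies $\varpi_v'/\alpha_v\in\mathbb I$. To $w\in\WW$ attach
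\[
\mathbf u=\sum_v\alpha_v\otimes u_v-\sum_\alpha\alpha\otimes w_\alpha\ \in\ k^\times\otimes V_c^*.
\]
The $\mathsf s_v$-components of $wJ_c=0$ show that the idele $\sum\varpi_v'\otimes u_v-\mathbf u$ has valuation $0$ on $\Sigma_f$, hence everywhere. So $\val_v\mathbf u=u_v$ for $v\in R_f$, and $\val_v\mathbf u=0$ elsewhere. In particular $w\mapsto\mathbf u$ is injective. For $1\leq i\leq n$, the $\sx_i$-component gives
\[
-\chi_{q_i}(\mathbf u)P_{x_i}=w_i\,t(y_i)P_{x_i}.
\]
Let $\kappa:G_{k_1}\to V_c^*$ be the Kummer map of $\mathbf u$. Put $(x,y)=(f(\tau_i),f(\varphi_i))$ and $(u,u')=(\kappa(\tau_i),\kappa(\varphi_i))$. By \eqref{loc}, $u=\pm a_i^{-1}u_i$ and
\begin{equation}\label{dual}
uP_x=u,\qquad u'P_x=u\lambda,
\end{equation}
where the operator $\lambda$ depends only on $x$, $y$ and the signature. For $p=2$ it is $\lambda=\epsilon(y)+t(y)$.

If $p$ is odd, put $\WW'=\WW$. If $p=2$, fix $g_0\in G_k$ with $\chi(g_0)=0$ and $\epsilon(g_0)=1$, and let $\WW'$ be defined by $\kappa(g_0)=0$.

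\smallskip
\emph{Step 3: counting.} Let $w\in\WW'$. Let $A'\subset A\times V_c^*$ be the image of $(f,\kappa)$, and let $U\subset V_c^*$ be the kernel of $A'\to A$. Say that $u$ lies \emph{above} $x\in A$ if $(x,u)\in A'$. Above a given $(x,y)\in\Omega_\delta$, the number of pairs $(u,u')$ satisfying \eqref{dual} is at most
\[
|U\cap V_c^*P_x|\cdot|U\cap V_c^*(1-P_x)|\leq|U|.
\]
Extend the system of Step 1 by $\dim U$ coordinates of $\kappa$ which are independent on $U$, and apply Proposition \ref{systems} to each of the finitely many possible $A'$. Part $(i)$ shows that $|\WW'|$ is tight. So is $|\ker J_c|$, because the index of $J_c$ is bounded. Since $J_c$ depends only on $c$ modulo $p-1$, this proves the first assertion.

By part $(ii)$, we may assume that equality holds in the count above, and that every permitted local datum occurs at $\sqrt n$ or more low indices and at some high index. Equality means:
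\begin{quote}
(E) For every type $x$ we have $UP_x\subset U$, and some $u=uP_x$ lies above $x$. For each such $u$ and each $y\in\widetilde C_x$, some $u'$ above $y$ satisfies \eqref{dual}.
\end{quote}

\smallskip
\emph{Step 4: $0$ lies above every type.} Let $p$ be odd. The group $\Gal(k_1/k)$ acts on $A'$, trivially on $T$ and through a non-trivial character on $V_c^*$. Averaging a lift of the type proves the claim.

Let $p=2$, so that $V_c=V$ and $P_x=t(x)$. Put $U_1=\sum_xUP_x\subset U$. It is stable under the $t(x)$. Subtracting two instances of \eqref{dual} gives $UP_xt(y)\subset UP_x$ for $y\in C_x$. Since $T=\langle\Cb\rangle+C_x$, the space $U_1$ is stable under $t(T)$.

For each type $x$, choose $u(x)=u(x)P_x$ above $x$, and write $f(g_0)=y+x+x'$ as in Lemma \ref{count}. Then $b(f(g_0)+x',x)=0$. By Lemma \ref{inj}, the map $x\mapsto x'$ is injective, hence a permutation of $\Cb$. As $\kappa(g_0)=0$, the form $u(x)+u(x')$ lies above $y$. Also $\epsilon(y)=1$. Thus (E) gives $u(x')P_x\equiv u(x)t(y)$ modulo $U_1$, and therefore
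\[
u(x')\equiv u(x')\,t(x'-x)+u(x)\,t(y)\pmod{U_1}.
\]
Both operators lie in $\fJ$, by (A1). The submodule $\mathcal M$ of $V^*/U_1$ generated by the $u(x)$ thus satisfies $\mathcal M=\mathcal M\fJ$, so it is zero. Hence $u(x)\in U$, and $0$ lies above $x$.

\smallskip
\emph{Step 5: conclusion.} Suppose first that $U=0$. Then $\kappa$ factors through $A$ and vanishes on the types. By (E), $\kappa(\widetilde C_x)P_x=0$, so $\kappa(A)P_x=0$ for every $x$. By Lemma \ref{gen}, $\kappa=0$, and so $w=0$.

If $w\neq0$, we therefore have $U\neq0$, and $UP_x\neq0$ for some $x$. By (E), there is a high index $j$ with $u_j\neq0$. By Step 4, for every type $x$, the datum with $y=0$ and $u=u'=0$ is permitted. It occurs at $\sqrt n$ or more low indices. Lemma \ref{gen} now provides indices satisfying \eqref{test}.
\end{proof}

\subsection{Equidistribution of the obstruction}
Fix $B$ and $c_1>c_0$. Let $\mathcal G$ be the event that there are at most $B$ seeds, that $|\ker J_c|\leq B$ for all seeds and all $c$, and that subspaces $\WW'$ as in Proposition \ref{coker} exist for $c_0\leq c<c_1$. It depends only on the classes of the $\sy_v$ and $\sz_\alpha$ in $\FF/\Phi(\FF)$. We choose the $\WW'$ as functions of these classes. We also fix a representative of each class of tuples modulo $N_c$.

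\begin{prop}\label{cancel}
For $c_0\leq c<c_1$, with $\phi$ running over the representatives of the solutions of level $c$,
\[
\E\Big[\mathbf 1_{\mathcal G}\sum_\phi\ \sum_{0\neq w\in\WW'}\ee\big(w(\ob(\phi))\big)\Big]=o(1).
\]
\end{prop}

\begin{proof}
There are $e^{O(n)}$ pairs consisting of a representative $\phi$ and a testable $w$, and they do not depend on $\chi$. Fix one, and fix $I=\{i_1,\dots,i_c\}$ and $j$ as in \eqref{test}. Put $I^+=I\cup\{j\}$.

\smallskip
\emph{Isolating one factor.} Order the subsets of $R$ compatibly with cardinality. For $\sy\in\FF$, define $\sy^{I'}$ recursively by $\sy|_{I'}=\prod_{I''\subset I'}\sy^{I''}$. By induction, $\sy^{I'}$ becomes trivial when any one $\sx_v$, $v\in I'$, is set to $1$. By Hall's collecting process, it is a convergent product of commutators each of which involves all these $\sx_v$. Hence $\phi(\sy^{I'})\in N_{|I'|}$ for $I'\neq\emptyset$.

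Consider the following quantities: the coordinates of the $\sy_v$ and $\sz_\alpha$ in $\FF/\Phi(\FF)$, and the classes modulo $N_{c+1}$ of the $\phi(\sy_v^{I'})$ and $\phi(\sz_\alpha^{I'})$ with $|I'|\leq c$. Omit from this list the $\phi(\sy_v^{I^+\setminus\{v\}})$ with $v\in I^+$. There remain $O(n^{c+1})$ quantities, each taking $O(1)$ values. By \eqref{local}, each of them is independent of at least one $\bq_i$, $i\in I^+$.

The omitted factors lie in $N_c$, so they are central modulo $N_{c+1}$. The listed quantities therefore decide whether $\mathcal G$ holds, whether $\phi$ is a solution of level $c$, and whether $w\in\WW'$. They also determine $w(\ob(\phi))$ up to the contribution of the omitted factors. As $u_i=0$ for $i\in I$, this contribution is
\[
\mu=u_j\big(\phi(\sy_j^I)\big).
\]
The list takes $\exp(O(n^{c+1}))=e^{o(L)}$ values. So it suffices to prove
\[
\E\Big[\ee(\mu)\prod_{i\in I^+}g_i\Big]\ll e^{-\eta L}
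\]
whenever $|g_i|\leq1$ and $g_i$ does not depend on $\bq_i$. By $c+1$ applications of Cauchy--Schwarz (the box norm inequality), the $2^{c+1}$th power of the absolute value of the left side is at most
\begin{equation}\label{box}
\E\ \E_Y\,\big|\E_{\bq\in X_j}\,\ee(\mu_Y(\sy_q))\big|^2 .
\end{equation}
The outer expectation is over the presentation, $Y=(\bq_i,\bq_i')_{i\in I}$ runs over $\prod_{i\in I}X_i^2$, and $\mu_Y$ is the alternating sum of $\mu$ over the $2^c$ vertices of $Y$. We regard $\mu_Y$ as a function of the Frobenius word $\sy_q\in\FF'$.

\smallskip
\emph{Applying Chebotarev.} Discarding a proportion $O(e^{-\eta L})$ of the $Y$, assume $q_i\neq q_i'$ for all $i$. The function $\mu_Y$ factors through a quotient $F_Y$ of $\FF'$ of bounded order, in which all generators are trivial except the $\mathsf s_v$ and the $\mathsf t_{q_i},\mathsf t_{q_i'}$, $i\in I$. Put $\gamma=[\mathsf t_{q_{i_1}},[\mathsf t_{q_{i_2}},\dots,\mathsf t_{q_{i_c}}]]$. It specializes to $1$ at all vertices but one, and there $(\sy\gamma)^I=\sy^I\gamma$. By \eqref{test}, $\mu_Y(\sy\gamma)-\mu_Y(\sy)$ is a non-zero constant. So $\ee(\mu_Y)$ has mean zero on every coset of $[F_Y,F_Y]$.

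Let $G_Y=\Gal(k_Y/k)$ be the quotient of $F_Y$ by the image of $\ker(\FF'\to\Gamma)$. The map $F_Y\to G_Y$ and the field $k_Y$ do not depend on the random choices, because the high generators are killed. This field has bounded degree and is unramified over $k$ outside $Y$, so $\log|D_{k_0k_Y}|\ll(\log X)^{0.2}$.

For distinct high $q$, the images of the $\sy_q$ in $F_Y$ are independent. Each is uniform on the preimage of the Frobenius class of $q$ in $G_Y$. Hence $\E\,\ee(\mu_Y(\sy_q))=h_Y(\Frob_q)$, where $h_Y$ is a class function with mean zero on every coset of $[G_Y,G_Y]$. The contribution of $Y$ to \eqref{box} is thus
\[
\big|\E_{\bq\in X_j}h_Y(\Frob_q)\big|^2+O(|X_j|^{-1}).
\]
As $k_0/k_1$ is abelian and $[k_1:k]$ is prime to $p$, the image of $G_{k_0}$ in $G_Y$ contains $[G_Y,G_Y]$. So (Ch), applied to $k_0k_Y/k_1$, bounds this contribution by $O(e^{-\eta L})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negl}]
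Let $\mathrm{ind}$ be the dimension of the source of $J_c$ minus that of its target. The number of $\xi$ satisfying \eqref{lift} is
\[
p^{\mathrm{ind}}\sum_{w\in\WW}\ee(w(\ob(\phi)))\ \leq\ p^{\mathrm{ind}}\,[\WW:\WW']\sum_{w\in\WW'}\ee(w(\ob(\phi))).
\]
The dimension of $E/E^p$ is $|\Sigma_f|+r_1+r_2-1$ for odd $p$, and one more for $p=2$. By Lemma \ref{basic}$(i)$, the places of $R_f$ contribute equally to source and target. For odd $p$ we get $\mathrm{ind}\leq0$, and we put $\vartheta=1$. For $p=2$, let $d^-$ be the largest dimension of the $(-1)$-eigenspace of an element of $\CC$ on $\fu$. Then
\[
\mathrm{ind}+d\leq r_1d^--(r_1+r_2)d+d\leq d^-,
\]
and we put $\vartheta=2^{d^-}$. Proposition \ref{cancel} gives
\[
\E[\mathbf 1_{\mathcal G}S_{c+1}]\leq\vartheta\,\E[\mathbf 1_{\mathcal G}S_c]+o(1)\qquad(c_0\leq c<c_1).
\]

Given $\varepsilon>0$, choose $B$, independently of $c_1$, so that $\mathcal G$ fails with probability at most $\varepsilon+o(1)$. A seed determines the $x_v$ modulo $N_2$, so it comes from $O(1)$ solutions of level $2$. By \eqref{lift}, $S_{c_0}$ is bounded on $\mathcal G$ in terms of $B$. Writing now $c=c_1$, we obtain, with $B'$ independent of $c$,
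\begin{equation}\label{upper}
\E[\mathbf 1_{\mathcal G}S_c]\leq B'\vartheta^c+o(1).
\end{equation}

Take $c$ large. By (A2) and compactness, if $x\in\CC$, $y\in H^0$ and $[x,y]\in N_{c+1}$, then $y\in H_2$. By compactness again, there is an open normal $N\subset N_{c+1}$ such that every $x$ of degree $1$ with $x^p\in N$ lies in $\CC N_{c+1}$. A surjection $\Gamma_\chi\to H/N$ therefore gives a solution of level $c$ which maps onto $H/N_c$. Distinct automorphisms of $H/N_c$, induced by automorphisms of $H$ which preserve $\deg$ and $H_2$, turn it into distinct solutions.

If $\fu$ is semisimple, then $\Ad$ is locally injective, and the inner automorphisms give $S_c\gg p^{cd/(p-1)}$. For $p=2$ we have $d^-<d$, because $-1$ is not an automorphism of $\fu$. If $H=\OO\rtimes\mu_p$, conjugation by $\OO\rtimes\OO^\times$ gives $S_c\gg p^{2c}$, while $\vartheta\leq2$. In every case the lower bound divided by $\vartheta^c$ tends to infinity. By \eqref{upper} and Markov's inequality, for large $c$ a surjection onto $H/N$ exists with probability at most $2\varepsilon+o(1)$.
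\end{proof}

\subsection{Proof of Theorem \ref{A}}
Let $\mathbb G=\Gl_m^1(\Z_p)\wr\F_p$, with its natural degree. For a closed subgroup $H\subset\mathbb G$, let $\mathrm{pr}(H^0)$ be the first projection of $H^0$.

\begin{lemm}\label{quot}
Let $H\subset\mathbb G$ be closed, with $H^0\neq1$, and suppose that it contains an element $x$ of order $p$ and degree $1$. Assume either the hypothesis of Theorem \ref{A}$(i)$, or that of Theorem \ref{A}$(ii)$ and that $\mathrm{pr}(H^0)$ is powerful. Then $H$ has a negligible quotient $H'$, belonging to a fixed countable family.
\end{lemm}

\begin{proof}
Let $\mathfrak h\neq0$ be the Lie algebra of $\mathrm{pr}(H^0)$. If $\mathfrak h$ has a non-zero abelian quotient, the logarithm gives a non-trivial homomorphism $H^0\to\Q_p$. Then $H$ has a quotient $H'$ equal to $\Z_p\times\F_p$ or to $\OO\rtimes\mu_p$. The second group is negligible by Theorem \ref{negl}. The first falls under Case 1 below.

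Otherwise $\mathfrak h$ has a simple quotient $\mathfrak g$. Let $\fl\subset\mathfrak g$ be the image of $\mathfrak h\cap\bp M_m(\Z_p)$. Then $[\fl,\fl]\subset\bp\fl$, so the adjoint action maps $H^0$ to $\Gl^1(\fl)$. Induce this map, using the powers of $x$ as coset representatives, and let $H'\subset\Gl^1(\fl)\wr\F_p$ be the image of $H$. The Lie algebra $\fu$ of $H'$ is a product of copies of $\mathfrak g$ permuted transitively by $x$. Moreover $H'$ is a compact open subgroup of $\mathrm{Aut}(\fu)\times\F_p$. There are finitely many semisimple $\Q_p$-Lie algebras of each dimension \cite{BS}, hence countably many such $H'$.

\smallskip
\emph{Case 1: $x$ acts trivially on the Lie algebra of $H'$.} Then $H'=H'^0\times\F_p$. The group $H'^0$ is isomorphic to a non-trivial closed subgroup of some $\Gl^1_{m'}(\Z_p)$, and it is uniform in the situation of $(ii)$. Suppose that $H'$ is not negligible. Since $H'^0$ is torsion-free and inertia in $\Gamma_\chi$ has exponent $p$, compactness shows that every finite quotient of $H'^0$ is a quotient of $\G_k(p)$. As $\G_k(p)$ is finitely generated, it surjects onto $H'^0$. This contradicts the hypothesis on $k$.

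\smallskip
In the remaining cases, write $g\in H'^0$ as $(1+\bp A_j)_{j\in\F_p}$. The map $g\mapsto A_0\bmod p$ is a homomorphism, and $g\mapsto\sum_jA_j\bmod p$ is the sum of its conjugates under $\langle x\rangle$.

\smallskip
\emph{Case 2: this sum is not identically zero.} By (B2), the ramified primes generate $\Cl_k$. So the image of $\Cl_k$ in $\Cl_K$ consists of $p$th powers, and the norm element of $\Gal(K/k)$ kills $\Cl_K/p$. Thus $H'/\Phi(H'^0)$ is a quotient of $\Gamma_\chi$ only for a set of density zero.

\smallskip
\emph{Case 3: $\sum_jA_j\equiv0\bmod p$ for all $g$.} Extend scalars to $\Q_p(\zeta)$ in the induced representation, and diagonalize the shift $x$ by the discrete Fourier transform. Then $x\equiv1\bmod\pi$, and the blocks of $g-1$ are
\begin{equation}\label{blocks}
\frac{\bp}p\sum_j\zeta^{aj}A_j,\qquad a\in\F_p.
\end{equation}
They are divisible by $\pi$, and by $4$ if $p=2$. An element of non-zero degree has its spectrum stable under multiplication by $\zeta$, so it is not in $H_2'$. This gives (A1). If $g$ commutes with an element of degree $1$, the $A_j$ are congruent modulo $p$. The blocks are then divisible by $\bp$, hence by $\pi^2$. This gives (A2). Condition (A3) holds because we are not in Case 1. So $H'$ is negligible by Theorem \ref{negl}.
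\end{proof}

\begin{proof}[Proof of Theorem \ref{A}$(i)$]
Suppose that the set $\mathcal E$ of the $\chi$ having a non-trivial $\rho:\G_K(p)\to\Gl^1_m(\Z_p)$ has positive upper density. Discard the finitely many unramified $\chi$. Choose one $\rho$ for each $\chi\in\mathcal E$, and let $H_\chi$ be the image of the induced map $\Gamma_\chi\to\mathbb G$. It belongs to the profinite space $\mathcal S$ of closed subgroups of $\mathbb G$ containing an element of order $p$ and degree $1$. Along a suitable sequence of $X$, the measures
\[
\nu_X=\frac1{|\mathcal X(X)|}\sum_{\chi\in\mathcal E\cap\mathcal X(X)}\delta_{H_\chi}
\]
converge weakly to a non-zero measure $\nu$ on $\mathcal S$. For open sets $O$ we have $\nu(O)\leq\liminf\nu_X(O)$.

Having a given finite quotient is an open condition on $\mathcal S$. So the groups which surject onto a given negligible group form a $\nu$-null set. By Lemma \ref{quot} and countable additivity, $\nu$ is carried by the groups with $H^0=1$.

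These lie in the open set $O_j$ of groups with $H^0\equiv1\bmod p^j$, for every $j$. Suppose $H_\chi\in O_j$, and let $a\geq j$ be maximal with $\rho\equiv1\bmod p^a$. Then $(\rho-1)/p^a\bmod p^a$ is a homomorphism, so $\Cl_K$ has an element of order $p^j$. The quotient of $\Cl_K$ by the image of $\Cl_k$ is an $\OO$-module. Hence $\Gamma_\chi$ surjects onto $(\OO/\pi^{j'})\rtimes\mu_p$, where $j'\to\infty$ with $j$; the extension splits because $K/k$ is ramified. Since $\OO\rtimes\mu_p$ is negligible, $\nu(O_j)\to0$. Thus $\nu=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}$(ii)$]
We first check that the $4$-rank of $\Cl_K$ is tight, as is also known from \cite{Sm}. Up to a bounded error, it is the $4$-rank of $\Cl_K$ modulo the image of $\Cl_k$. A surjection from this quotient onto $\Z/4\Z$ gives a dihedral quotient of $\Gamma_\chi$ of order $8$. In it, $\varphi_i$ is a rotation commuting with a reflection, so it is central. The reduction modulo $2$ of the surjection thus extends to a character $\psi$ of $\Gamma_\chi$ with $\psi(\varphi_i)=0$ for all $i$. The number of these $\psi$ is tight, by Proposition \ref{systems} with $r=1$ and $\Omega_\fs=\F_2\times0$.

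A uniform pro-$2$ group of dimension $d$ surjects onto $(\Z/4\Z)^d$. It therefore suffices to show, for each $m\geq1$, that a uniform quotient of dimension $m$ exists with density zero. The adjoint representation of such a quotient is a non-trivial $\rho:\G_K(2)\to\Gl_m^1(\Z_2)$ with powerful image. The condition that $\mathrm{pr}(H^0)$ be powerful is closed in $\mathcal S$, since it can be tested on finite quotients. So the proof of $(i)$ applies, using the second alternative of Lemma \ref{quot}.
\end{proof}

\begin{rema}\label{sharp}
Suppose that an imaginary quadratic field $K_0$, of discriminant $D_0$, violates Conjecture \ref{c1} for $p=2$. Induce the adjoint representation of its uniform quotient to $G_\Q$. By \eqref{blocks}, the result is trivial modulo $2$ in a suitable basis. Let $K$ have discriminant $D_0D$, where $D>1$ is a fundamental discriminant prime to $D_0$. Then $KK_0/K$ is unramified, so the restriction to $G_K$ is unramified, and it has infinite image. These $K$ have positive density. Hence finiteness of the image for $100\%$ of the fields, in each dimension and for representations trivial modulo $2$, would imply Conjecture \ref{c1} for every $K_0$.
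\end{rema}

\subsection{Relation with the $8$-rank of the class group}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\rho:\G_K(2)\to G$ be a uniform quotient of dimension $d$. Let $\fl=\log G$ be its Lie lattice, so that $[\fl,\fl]\subset4\fl$ \cite[Chapter 9]{DDMS}. Let $\sigma$ be a lift to $K^{ur}(2)$ of the involution of $K$. It acts on $\Cl_K$ by inversion, because the base field has odd class number. Put
\[
z(g)=\rho(g)\,\rho(\sigma g\sigma^{-1})^{-1},\qquad a(g)=\log\rho(g),\qquad\lambda(g)=\log z(g).
\]
As $G/G^4$ is abelian, $z(g)\equiv\rho(g)^2$ modulo $G^4$. Hence $\lambda(g)\equiv2a(g)$ modulo $4\fl$.

We have $z(gh)=\rho(g)z(h)\rho(g)^{-1}\cdot z(g)$. Conjugation by $\rho(g)$ sends $\lambda(h)\in2\fl$ to $\lambda(h)+[a(g),\lambda(h)]$ modulo $16\fl$. On $2\fl$, the Campbell--Hausdorff terms of degree at least $3$ lie in $32\fl$. Therefore
\[
\lambda(gh)\equiv\lambda(g)+\lambda(h)+\big[a(g)-\tfrac12\lambda(g),\ \lambda(h)\big]\pmod{16\fl}.
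\]
The bracket lies in $[2\fl,2\fl]\subset16\fl$. So $\lambda$ induces a homomorphism $\Cl_K\to2\fl/16\fl\simeq(\Z/8\Z)^d$. It is surjective modulo $4\fl$, hence surjective.
\end{proof}

\end{document}
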